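\documentclass[10pt]{article}
\usepackage{times}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algorithmic}

\newcommand{\opt}{\ensuremath{\text{\it OPT}}}
\newcommand{\CS}{\ensuremath{{\cal S}}}
\newcommand{\newpar}[1]{\medskip\noindent{\bf #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{problem}{Problem}

\title{Restricted Strip Covering by a Lexicographic Greedy Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fence is watched by sensors, each of which sees a fixed interval and, once
switched on, runs until its battery is empty. When should each sensor be
switched on so that the whole fence stays watched for as long as possible?
This is the {\sc Restricted Strip Cover} problem. Buchsbaum, Efrat, Jain,
Venkatasubramanian, and Yi introduced it and gave an
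$O(\log\log n)$-approximation, and Gibson and Varadarajan later gave a
$5$-approximation.

We give a simpler proof, which also lowers the ratio to $3$. The algorithm
sorts the points of the fence by how long they are already covered, and it
schedules next the sensor whose incidence vector is lexicographically largest
in that order. Two short lemmas show that no point is ever covered by more
than three sensors at once. Every point is therefore covered for at least a
third of the total battery life available to it.
\end{abstract}

\section{Introduction}

A network of battery-powered sensors usually has more sensors than it needs at
any one moment, so its life can be extended by letting them take turns. If
batteries differ in size and a running sensor cannot be paused, some energy may
have to be wasted: a sensor keeps running after others have started to cover
its range. We show that when the ranges are intervals, one simple rule keeps
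this waste within a constant factor.

\newpar{Definitions.}
We use the notation of Buchsbaum et al.~\cite{BEJVY06}. An instance consists
of a region $U$ on the real line and a set $\CS$ of $n$ sensors. Sensor $s$
has an interval $R(s)$, its {\em range}, and a {\em duration} $d(s)>0$. It is
{\em live} at the points of $R(s)$. A {\em schedule} gives sensors start times
$t(s)\ge 0$. Sensor $s$ is then {\em active} during $[t(s),t(s)+d(s))$, and it
{\em covers} $(x,y)$ if it is live at $x$ and active at time $y$.

\begin{problem}[{\sc Restricted Strip Cover}]
Find a schedule that covers all of $U\times[0,T)$, with $T$ as large as
possible. We call $T$ the {\em duration} of the schedule.
\end{problem}

The {\em load at} $x$ is $L(x)=\sum_{s:\,x\in R(s)}d(s)$, and the {\em load} of
the instance is $L=\min_{x\in U}L(x)$. No point $x$ can be covered for longer
than $L(x)$, so the optimal duration satisfies $\opt\le L$.

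\newpar{Our results.}
The main theorem of Buchsbaum et al.~\cite{BEJVY06} states that a schedule of
duration $\Omega(L/\log\log n)$ can be found in polynomial time. We find one of
duration at least $L/3$, for arbitrary intervals and durations
(Theorem~\ref{thm:main}). In fact, each point $x$ is covered throughout
$[0,L(x)/3)$. The proof occupies Section~\ref{sec:rsc} and relies on no earlier
result. Table~\ref{tab:results} compares it with the previous bounds known to
us.

\begin{table}[ht]
\begin{center}
\caption{Approximation ratios with respect to $L$.}
\label{tab:results}
\smallskip
\begin{tabular}{c|c|c}
Reference & Ratio & Method \\ \hline\hline
Buchsbaum et al.~\cite{BEJVY06} & $O(\log\log n)$ & grouping \\ \hline
Buchsbaum et al.~\cite{BEJVY07} & $O(\log\log\log n)$ & grouping \\ \hline
Gibson and Varadarajan~\cite{GV09} & $5$ & greedy, with left and right moves \\ \hline
This paper & $3$ & greedy, with one lexicographic rule
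\end{tabular}
\end{center}
\end{table}

\newpar{Related Work.}
Buchsbaum et al.~\cite{BEJVY06} show that the problem is NP-hard and that
$L/\opt$ can be as large as $4/3$. Their approximation algorithm rounds the
durations and repeatedly groups short-lived sensors into longer-lived ones,
adapting a technique from dynamic storage allocation~\cite{BKKRT04}, until it
can invoke an exact algorithm for equal durations. They also obtain exact and
$(1+\epsilon)$-approximate algorithms in special cases, which our theorem does
not subsume. The conference version~\cite{BEJVY07} improves the general ratio
to $O(\log\log\log n)$.

The closest work, and the simplest earlier proof we know, is that of Gibson and
Varadarajan~\cite{GV09}. We owe them the plan of the argument: schedule the
sensors one at a time from the bottom up, choose the next sensor without
looking at its duration, prefer a range to any range it strictly contains, and
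bound the number of sensors that cover one point at one time. Their algorithm
examines an uncovered interval and decides, using the coverage on its two
sides, whether to make a right-going or a left-going move. Their analysis must
then distinguish the sensors over a point by the kind of move that placed them,
and it bounds their number by five.

What is new here is the selection rule and its analysis. The rule makes the
chosen sensor maximal on the set of points uncovered at time $y$, for all $y$
simultaneously. Each time can thus be analyzed on its own, and there is only
one kind of move. What remains is a variant of the folklore fact that a minimal
cover by intervals covers no point more than twice.

\section{Restricted Strip Cover}
\label{sec:rsc}

The endpoints of the ranges cut the line into $O(n)$ pieces, on each of which
the set of live sensors is constant. Keep one point of $U$ from each piece that
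meets $U$, and discard any sensor that is live at none of them. We may then
assume that $U=\{1,\dots,m\}$ with $m=O(n)$, and that each $R(s)$ is a nonempty
set of consecutive points.

\subsection{The Algorithm}

Algorithm~\ref{alg:lex} schedules one sensor per round. It maintains a
{\em height} $h(x)$ for each point $x$, initially $0$.

\begin{algorithm}[ht]
\caption{Lexicographic greedy. Repeat until all sensors are scheduled.}
\label{alg:lex}
\begin{algorithmic}
\STATE (1) List the points of $U$ from lowest to highest, breaking ties from
left to right.
\STATE (2) The {\em word} of a sensor is the bit string whose $i$th bit is $1$
exactly when the sensor is live at the $i$th point of the list. Choose an
unscheduled sensor $s$ whose word is lexicographically largest.
\STATE (3) Set $t(s)=\min_{x\in R(s)}h(x)$. Then, for each $x\in R(s)$, replace
$h(x)$ by $\max\{h(x),\,t(s)+d(s)\}$.
\end{algorithmic}
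\end{algorithm}

In Step~(3) we have $t(s)\le h(x)$ for every $x\in R(s)$, so no hole is left
below the new sensor. By induction on the rounds,
\begin{equation}
\label{eq:inv}
\text{the sensors scheduled so far cover $(x,y)$ if and only if $0\le y<h(x)$.}
\end{equation}

\subsection{Bounding the Overlap}

Fix a time $y\ge0$. For a sensor $s$ active at time $y$, let $G(s)$ be the set
of points with $h(x)\le y$ at the start of the round that schedules $s$.
By~\eqref{eq:inv}, these are the points that the sensors scheduled before $s$
leave uncovered at time $y$. Let
\[ N(s)=R(s)\cap G(s) \]
be the set of points that $s$ newly covers at time $y$. It is nonempty, because
the lowest point of $R(s)$ has height $t(s)\le y$ at the start of that round.

\begin{lemma}
\label{lem:new}
If $s$ and $s'$ are distinct sensors active at time $y$, then
$N(s)\not\subseteq R(s')$.
\end{lemma}
\begin{proof}
If $s'$ is scheduled before $s$, then $R(s')$ is disjoint from the nonempty set
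$N(s)$. So let $s'$ be scheduled after $s$, and suppose that
$N(s)\subseteq R(s')$. The nonempty set $N(s')$ lies in $G(s)$ and is disjoint
from $R(s)$. Hence, within $G(s)$, sensor $s'$ is live wherever $s$ is, and at
some further point. But $G(s)$ is an initial segment of the list in the round
that schedules $s$. In that round $s'$ therefore has a larger word than $s$,
contradicting Step~(2).
\end{proof}

\begin{lemma}
\label{lem:three}
For every $x\in U$, at most three sensors cover $(x,y)$.
\end{lemma}
\begin{proof}
Let $a$ be the first sensor scheduled to cover $(x,y)$, and let $b$ be any
later one. The interval $R(b)$ meets $R(a)$ at $x$, and by Lemma~\ref{lem:new}
it does not contain $R(a)$. So $R(b)\setminus R(a)$, which contains $N(b)$, is
an interval adjoining $R(a)$ on the left or on the right.

If there were three later sensors, two of them would give intervals on the same
side. These intervals would be nested, say
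$R(b)\setminus R(a)\subseteq R(c)\setminus R(a)$. Then $N(b)\subseteq R(c)$,
contradicting Lemma~\ref{lem:new}.
\end{proof}

\subsection{A $3$-Approximation for Arbitrary $L$}

\begin{theorem}
\label{thm:main}
Algorithm~\ref{alg:lex} takes $O(n^3)$ steps and covers each point $x\in U$
throughout $[0,L(x)/3)$. In particular, its schedule has duration at least
$L/3\ge\opt/3$, so it is a polynomial-time $3$-approximation algorithm for
{\sc Restricted Strip Cover}.
\end{theorem}
\begin{proof}
Let $h$ denote the final heights. Every sensor is scheduled, and
by~\eqref{eq:inv} each sensor live at $x$ is active only within $[0,h(x))$.
Lemma~\ref{lem:three} gives
\[
L(x)=\int_0^{h(x)}\bigl|\{s\in\CS : s\text{ covers }(x,y)\}\bigr|\,dy
\;\le\;3h(x),
\]
and by~\eqref{eq:inv} the point $x$ is covered throughout $[0,h(x))$.

Each of the $n$ rounds sorts $m=O(n)$ heights and finds the largest of at most
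$n$ words of length $m$, which takes $O(n^2)$ steps. Every height is a sum of
at most $n$ durations, so all numbers have polynomial size.
\end{proof}

\newpar{Remark.}
The ratio $3$ is tight for this algorithm, even against $\opt$. Let
$U=\{1,\dots,6\}$ and $D\ge2$. Take a sensor $e$ with range $\{1,2\}$ and
duration $1$, and sensors $a,b,c$ with ranges $\{3,4,5\}$, $\{2,3,4\}$,
$\{4,5,6\}$ and duration $D$. For each $i\ne4$, add a sensor $p_i$ with range
$\{i\}$ and duration $3D$. Starting every $p_i$ at time $0$ and running $a,b,c$
in succession shows that $\opt=L=3D$. The algorithm begins by scheduling
$e,a,c,p_1,b$, in this order, with start times $0,0,0,1,1$. It thus covers the
point $4$ only until time $D+1$.

\section{Conclusions and Open Problems}

The worst-case value of $L/\opt$ is now known to lie between
$4/3$~\cite{BEJVY06} and $3$, and it would be interesting to determine it.

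Theorem~\ref{thm:main} also compares each point with its own load, and for this
stronger guarantee no constant below $2$ is possible. Take two unit-duration
sensors with ranges $\{1,2\}$ and $\{2,3\}$. Both must start at time $0$, so
the middle point is covered for only half of its load. We do not know whether
the constant $2$ can always be achieved.

\end{document}
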